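\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theo}[subsubsection]{Theorem}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Lemm}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{fact}[subsubsection]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Xx}{\mathcal{X}}
\DeclareMathOperator{\res}{res}

\title{On the transfer of the geometric $C_1$ property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kartas showed that the geometric $C_1$ property passes between a henselian valued field of equal characteristic $0$ with divisible value group and its residue field. He also established it for algebraically maximal fields with divisible value group whose residue field is algebraic over a finite field. We give a short proof of both theorems and of the general principle behind them. The passage from the residue field to the valued field previously went through adic spaces and Kuhlmann's model theory of tame fields. Here it follows from Robinson's theorem on algebraically closed valued fields, a dimension count, and Galois descent on curves.
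\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A field $K$ is $C_1$ when each form over $K$ of degree $d\geq 1$ in more than $d$ variables has a non-trivial zero. There is a variant in which hypersurfaces of low degree are replaced by varieties with many rational curves. Recall that a geometrically integral $K$-variety $X$ is \textit{separably rationally connected} if, over $\overline{K}$, there is a family of curves $B\times\PP^1\to X$ whose two-point evaluation map $B\times \PP^1\times\PP^1\to X\times X$ is dominant and separable (see IV, \S 3 \cite{Kol}).

\begin{definition}[Koll\'ar]
We call $K$ \textit{geometrically $C_1$} if $X(K)\neq\emptyset$ whenever $X$ is smooth, projective and separably rationally connected over $K$.
\end{definition}

Kartas \cite{Kar} asked whether this property lifts from the residue field of a suitable valued field, and proved it in several cases. We give a simpler proof of his results. Valuations have arbitrary rank throughout.

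\subsection{Main results}
The following are Theorems 1.1.1 and 1.1.2 \cite{Kar}.

\begin{Theo}\label{zero}
A henselian valued field of equal characteristic $0$ with divisible value group is geometrically $C_1$ if and only if its residue field is.
\end{Theo}

\begin{Theo}\label{finite}
Suppose that $(K,v)$ is algebraically maximal, that its value group is divisible, and that its residue field is algebraic over a finite field. Then $K$ is both geometrically $C_1$ and $C_1$.
\end{Theo}

This covers the maximal totally ramified extensions of local fields, and the Hahn fields $\F_q(\!(t^\Gamma)\!)$ with $\Gamma$ divisible. Both theorems come from the next one, which contains the two parts of Theorem 5.1.4 \cite{Kar}. (Its hypothesis holds if $k$ is strongly RC solving, and also if $k$ is RC solving and $K$ has equal characteristic; see \S 3.3 \cite{Kar}.)

\begin{Theo}\label{general}
Suppose that $(K,v)$ is algebraically maximal, with divisible value group and perfect residue field $k$. Assume:
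\begin{enumerate}
\item[$(*)$] If $R$ is a DVR of the same characteristic as $K$ whose residue field is a subfield of $k$, then every flat projective $R$-scheme with smooth separably rationally connected generic fiber has a $k$-point.
\end{enumerate}
Then $K$ is both geometrically $C_1$ and $C_1$.
\end{Theo}

The proof in \cite{Kar} rests on Kuhlmann's Ax-Kochen/Ershov principles for tame fields \cite{Kuh16}, and hence on the generalized stability theorem \cite{Kuh10} and henselian rationality \cite{Kuh19}. It also needs Raynaud's description of adic spaces by formal models, and a study of ultralimits of varieties showing that geometrically $C_1$ fields form an elementary class. A second proof given there in equal characteristic $0$ uses this elementary class, Ax-Kochen/Ershov and semistable reduction. The later papers \cite{Kar25,GK} also rely on \cite{Kuh16}. None of these tools is used below. Beyond basic valuation theory, the passage from $k$ to $K$ needs only Robinson's quantifier elimination, the compactness theorem and the existence of maximal immediate extensions.

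We keep three geometric inputs from \cite{Kar}. Zhu's theorem \cite{Zhu} is used to pass to the $C_1$ property. The theorems of Hogadi-Xu \cite{HX} and Esnault-Xu \cite{Esn,EX} verify $(*)$ for the two kinds of residue fields. Some input of the latter kind is unavoidable: by Lemma \ref{hull} and the valuative criterion, Theorems \ref{zero} and \ref{finite} imply the existence of points on the degenerations in question.

\subsection{Outline of the proofs}
The fields of Theorem \ref{general} have no ramified extensions at all, and we call such fields \textit{inert}. There are three steps.
\begin{enumerate}
\item A non-trivially valued inert field is existentially closed in every valued extension with the same residue field (Theorem \ref{ec}).
\item Consequently, a projective variety without $K$-points has integral equations whose reductions have no zero over $k$ (Theorem \ref{criterion}).
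\item By (1) again, the coefficients of these equations can be moved into a DVR without changing their residues. This contradicts $(*)$.
\end{enumerate}

\subsubsection{Curves}
Step (1) reduces to finding a $K$-point in a given semialgebraic neighborhood of a valuation $w$ on a curve. It is enough to find a function $x$ over $K$ mapping a semialgebraic subset bijectively onto an annulus, for then the preimage of a $K$-point is fixed by Galois. Over a spherically complete field, a dimension count describes the curve above a suitable annulus. Robinson's theorem brings this description down to $\overline{K}$, \textit{moving the center of the annulus but keeping its radii}. This treats the immediate valuations, which are the hard case of \cite{Kuh16}, together with the others.

\subsubsection{Relation to earlier work}
The plan of testing for points on integral models, the choice of subfield in Step (3) and the deformation argument for $C_1$ are due to Kartas. Step (2) is a projective version, in any rank, of Theorem 1.2.2 \cite{Kar}. Step (1) is a special case of Theorem 1.4 \cite{Kuh16}, and the reduction to transcendence degree one is Kuhlmann's. What we add is the direct argument of \S\ref{curves} and the shorter route through Steps (2) and (3).

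The work closest to \S\ref{curves} is the model-theoretic proof of the stability theorem by Ducros-Hrushovski-Loeser-Ye (Appendix A \cite{DHLY}) and that of henselian rationality by Ducros-Loeser \cite{DL}. These give much more than we need, by way of stable completions and, in \cite{DL}, triangulations of curves and tame descent for discs. Counting dimensions of reduced spaces of functions is a classical method (cf. \cite{GMP}). Our change of center is similar in spirit to the treatment of germs of definable functions in \cite{HHM}.

\section{Inert fields}
For a valued field $(K,v)$ we write $\Oo_K$, $\Gamma$ and $k$ for the valuation ring, value group and residue field, and $G_K$ for the absolute Galois group. The symbol $\res$ denotes residues, and also reductions of points in projective space. Basic valuation theory is taken from \cite{EP}.

\begin{definition}
A valued field $(K,v)$ is \textit{inert} if it is perfect and henselian and the natural surjection $G_K\to G_k$ is bijective.
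\end{definition}

Equivalently, $k$ is perfect and each finite valued extension $E/K$ has residue degree $[E:K]$. Inert fields are algebraically maximal and have divisible value group; they are the tame fields with divisible value group of \cite{Kar}. The next two lemmas are known (cf. \cite{KPR} and Lemma 3.7 \cite{Kuh16}).

\begin{Lemm}\label{hull}
Let $F$ be a valued field with perfect residue field $k$. Let $L$ be maximal among the algebraic valued extensions of $F$ with residue field $k$; such an $L$ exists by Zorn's lemma. Then $L$ is inert. In particular, if $F$ is algebraically maximal with divisible value group, then $F$ is inert.
\end{Lemm}
\begin{proof}
By maximality, $L$ is henselian and perfect. Its value group is divisible: if $v(a)$ were not divisible by a prime $\ell$, then $L(a^{1/\ell})$ would have residue field $k$. So the inertia group of $L$ is trivial if $\operatorname{char}k=0$, and is pro-$p$ if $\operatorname{char}k=p$. In the second case $\operatorname{cd}_p G_k\leq 1$, so $G_L\to G_k$ has a section (II, \S 2.2 and I, \S 3.4 \cite{Ser}). The fixed field of its image has residue field $k$, hence equals $L$. Thus $G_L\to G_k$ is bijective. Finally, if $F$ has divisible value group, then $L/F$ is immediate.
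\end{proof}

\begin{Lemm}\label{sub}
Let $L$ be inert with residue field $l$. Let $M$ be a relatively algebraically closed subfield such that $l$ is algebraic over the residue field of $M$. Then $M$ is inert with residue field $l$.
\end{Lemm}
\begin{proof}
The field $M$ is perfect and henselian, and Hensel's lemma in $L$ shows that its residue field is $l$. The map $G_L\to G_M$ is onto and the composite $G_L\to G_M\to G_l$ is bijective. Hence $G_M\to G_l$ is bijective.
\end{proof}

\begin{Lemm}\label{basechange}
Let $K$ be inert and let $(F,w)$ be a valued extension with residue field $k$. Then $F\otimes_K\overline{K}$ is a field, to which $w$ extends uniquely, with the same value group and with residue field $\overline{k}$. For any $x\in F$ and $b\in\overline{K}$, there is $a\in K$ with $w(x-a)\geq w(x-b)$.
\end{Lemm}
\begin{proof}
Let $E/K$ be finite of degree $n$, and let $\theta_1=1,\theta_2,\dots,\theta_n\in\Oo_E$ lift a $k$-basis of its residue field. Since $F$ has residue field $k$, any extension of $w$ to a compositum $FE$ satisfies
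$$w(f_1\theta_1+\dots+f_n\theta_n)=\min_i w(f_i)\qquad (f_i\in F).$$
This gives the first assertion. For the second, write $b=\sum b_i\theta_i$ with $b_i\in K$ and take $a=b_1$.
\end{proof}

\section{Curves over valued fields}\label{curves}
\subsection{Semialgebraic sets}
A subset $W$ of an affine variety over a valued field $K$ is \textit{semialgebraic over $K$} if it is given by a Boolean combination of conditions $v(f)\geq v(g)$, with $f,g$ regular functions over $K$. It has a set of points $W(L)$ in each valued extension $L$ of $K$. Inclusions and cardinalities of fibers always refer to points in algebraically closed valued extensions.

\begin{fact}[Robinson; see \S 3 \cite{vdD}]\label{robinson}
In algebraically closed non-trivially valued fields containing $K$, each first-order formula with parameters in $K$ defines a set which is semialgebraic over $K$. In particular, a first-order statement with parameters in one such field holds there if and only if it holds in a larger one.
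\end{fact}

Until \S\ref{points}, let $\Omega$ be an algebraically closed non-trivially valued field with value group $\Gamma$. Let $C$ be an integral affine curve over $\Omega$, and let $x:C\to\A^1$ be \textit{separating}, meaning that $\Omega(C)/\Omega(x)$ is finite separable, say of degree $n$. Valuations on these fields are assumed to extend $v$. We regard such a valuation as a point, namely the generic point with coordinates in the corresponding valued field. So it makes sense to say that it lies in a semialgebraic set.

Let $u$ be a valuation on $\Omega(x)$, with extensions $u_1,\dots,u_r$ to $\Omega(C)$. The points of $C$ above $u$ are the $n$ embeddings of $\Omega(C)$ in a valued algebraic closure of $(\Omega(x),u)$. The number $d_j$ of those inducing $u_j$ is the \textit{local degree} of $u_j$, that is, the degree of the extension of henselizations. It is at least the ramification index $e_j$. Thus $\sum_j d_j=n$, and for semialgebraic $W\subseteq C$,
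\begin{equation}\label{count}
\#\{\mbox{points of }W\mbox{ above }u\}=\sum_{u_j\in W}d_j.
\end{equation}
We say that $W$ \textit{isolates} $u_j$ if it contains $u_j$ and no other $u_i$. Such sets exist because the $u_i$ have distinct valuation rings.

\subsection{Gauss valuations}
Let $b\in\Omega$, and let $\rho\notin\Gamma$ belong to an ordered abelian group containing $\Gamma$. There is a unique valuation on $\Omega(x)$ giving $x-b$ the value $\rho$, namely
$$v_{b,\rho}\Big(\sum_i c_i(x-b)^i\Big)=\min_i\,(v(c_i)+i\rho).$$
It has value group $\Gamma\oplus\Z\rho$ and the same residue field as $\Omega$. Any semialgebraic subset of $\A^1$ containing $v_{b,\rho}$ contains an annulus
$$A(b;\alpha,\beta)=\{t:\alpha<v(t-b)<\beta\},\qquad \alpha<\rho<\beta,\quad \alpha,\beta\in\Gamma\cup\{\pm\infty\}.$$
Indeed, its definition involves finitely many monomials $c(x-b)^i$, and the comparisons between their values stay the same as $\rho$ moves in a small enough interval with such endpoints.

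By a \textit{ball} we mean a coset of an $\Oo_\Omega$-submodule of $\Omega$. The field is \textit{spherically complete} if each chain of balls has a common point. (This is the usual notion, since a closed ball fits between any two distinct nested balls.)

\begin{fact}[Krull, Kaplansky; see \S 4 \cite{vdD}]\label{maximal}
There is an immediate extension $\Omega'$ of $\Omega$ which is algebraically closed and spherically complete.
\end{fact}

\begin{Lemm}\label{stability}
If $\Omega$ is spherically complete and $u=v_{b,\rho}$, then $d_j=e_j$ for all $j$.
\end{Lemm}
\begin{proof}
We may assume that $b=0$, and it suffices to prove $n\leq\sum_j e_j$. Each $u_j$ has value group $\Gamma\oplus\Z\rho/e_j$ and the same residue field $\kappa$ as $\Omega$. Put $\nu=\min_j u_j$. If $f\in\Omega(C)$ has characteristic polynomial $T^n+a_1T^{n-1}+\dots+a_n$ over $\Omega(x)$, then $\nu(f)=\min_i u(a_i)/i$ by the Newton polygon.

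Write $\Omega(C)=\Omega(x,z)$ with $z$ integral over $\Omega[x]$. Let $V$ be the $mn$-dimensional $\Omega$-space spanned by the $x^iz^j$ with $0\leq i<m$ and $0\leq j<n$. Multiplication by $f\in V$ has a matrix, in the basis $1,\dots,z^{n-1}$, whose entries are polynomials in $x$ of degree at most $m+c$. Here $c$ is independent of $f$ and $m$. Hence $\deg a_i\leq i(m+c)$, and for $f\neq0$ we get
$$\nu(f)\in\Gamma+q\rho\quad\mbox{for some rational }q\in[0,m+c].$$

The space $V$ has an \textit{orthogonal} basis $(f_s)$, that is, one with $\nu(\sum c_sf_s)=\min\nu(c_sf_s)$ for all $c_s\in\Omega$. To see this, suppose that $U\subsetneq V$ has one, and take $f\in V\setminus U$. As $g$ varies in $U$, the sets
$$\{g'\in U:\nu(f-g')\geq\nu(f-g)\}=\{g'\in U:\nu(g'-g)\geq\nu(f-g)\}$$
form a chain, and in coordinates each is a product of balls. A common point $g_0$ maximizes $\nu(f-g)$, so $f-g_0$ extends the orthogonal basis.

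Rescale so that all $\nu(f_s)$ lie in $\Q\rho$. The $f_s$ with $\nu(f_s)=q\rho$ have $\kappa$-linearly independent images in
$$\bigoplus_j\ \{f:u_j(f)\geq q\rho\}/\{f:u_j(f)>q\rho\}.$$
The $j$-th summand has dimension $1$ if $e_jq\in\Z$, and $0$ otherwise. Summing over $q\in[0,m+c]$ gives $mn\leq\sum_j(e_j(m+c)+1)$. Now let $m\to\infty$.
\end{proof}

\subsection{Annuli}
The next lemma is the heart of the proof. The field $\Omega$ is no longer assumed spherically complete.

\begin{Lemm}\label{annulus}
Let $w$ be a valuation on $\Omega(C)$ with the same residue field as $\Omega$ and with local degree $d$ over $\Omega(x)$. Assume that either
\begin{enumerate}[label=(\alph*)]
\item $w(x)\notin\Gamma$, or
\item $w$ has value group $\Gamma$.
\end{enumerate}
Let $W\subseteq C$ be a semialgebraic set which isolates $w$ and has at most $d$ points in each fiber of $x$. Then there are $b\in\Omega$, with $b=0$ in case (a), a function $y\in\Omega(C)$ and $\alpha,\beta\in\Gamma\cup\{\pm\infty\}$ such that:
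\begin{enumerate}[label=(\roman*)]
\item $\alpha<w(x-b)<\beta$.
\item Above each point of $A(b;\alpha,\beta)$ there are exactly $d$ points of $W$, and they all satisfy $d\cdot v(y)=v(x-b)$.
\end{enumerate}
\end{Lemm}
\begin{proof}
Take $\Omega'$ as in Fact \ref{maximal}. We first extend $w|_{\Omega(x)}$ to a valuation $\eta=v_{b,\rho}$ on $\Omega'(x)$. In case (a), put $b=0$ and $\rho=w(x)$. In case (b), the extension $\Omega(x)/\Omega$ is immediate, so $I=\{w(x-a):a\in\Omega\}\subseteq\Gamma$ has no largest element. The balls $\{t\in\Omega':v(t-a)\geq w(x-a)\}$, for $a\in\Omega$, form a chain. Let $b$ be a common point. As $I$ has no largest element, $v(b-a)=w(x-a)$ for all $a\in\Omega$. Choose $\rho\notin\Gamma$ above $I$ and below all upper bounds of $I$ in $\Gamma$. Then $v_{b,\rho}(x-a)=w(x-a)$ for all $a\in\Omega$, as required.

Since $W$ has a point above $w|_{\Omega(x)}$, it has one above $\eta$. So some extension $\eta_1$ of $\eta$ to $\Omega'(C)$ lies in $W$. Let $e$ be its local degree. By Lemma \ref{stability}, there is $y\in\Omega'(C)$ with $e\cdot\eta_1(y)=\rho$. Choose a set $Z\subseteq W$, semialgebraic over $\Omega'$, which isolates $\eta_1$ and on which $y$ is defined and $e\cdot v(y)=v(x-b)$. The set of $t\in\A^1$ with exactly $e$ preimages in $Z$ is semialgebraic, and it contains $\eta$ by (\ref{count}). It therefore contains some $A(b;\alpha,\beta)$ with $\alpha<\rho<\beta$. In case (b), fix also $a\in\Omega$ with $w(x-a)>\alpha$. We have arranged that:
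\begin{itemize}
\item $Z\subseteq W$, and on $Z$ the function $y$ is defined and $e\cdot v(y)=v(x-b)$;
\item each point of $A(b;\alpha,\beta)$ has exactly $e$ preimages in $Z$;
\item $b=0$ in case (a), and $v(b-a)>\alpha$ in case (b).
\end{itemize}
This is a first-order condition on $b$ and on the finitely many coefficients occurring in $y$ and $Z$. Its parameters can be taken in $\Omega$, because $\Omega'$ and $\Omega$ have the same value group. By Fact \ref{robinson}, we may choose new $b,y,Z$ \textit{over $\Omega$} which satisfy it, with the same $\alpha,\beta,e$.

Assertion (i) is clear in case (a). In case (b), we have $w(x-b)>\alpha$ since both $w(x-a)$ and $v(b-a)$ exceed $\alpha$. We also have $w(x-b)<\beta$, since now $w(x-b)\in I$. So $Z$ has exactly $e\geq1$ points above $w|_{\Omega(x)}$. As $Z\subseteq W$ and $W$ isolates $w$, formula (\ref{count}) gives $e=d$. The bound on the fibers of $W$ then forces $W=Z$ above the annulus, which proves (ii).
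\end{proof}

\subsection{Rational points on curves}\label{points}
\begin{Prop}\label{curve}
Let $K$ be a non-trivially valued inert field and $C$ an integral affine $K$-curve. Let $w$ be a valuation on $F=K(C)$ extending $v$, with residue field $k$. If $W\subseteq C$ is semialgebraic over $K$ and contains $w$, then $W(K)\neq\emptyset$.
\end{Prop}
\begin{proof}
Put $\Omega=\overline{K}$. By Lemma \ref{basechange}, the curve $C$ is geometrically integral and $w$ extends uniquely to $\Omega(C)$, with value group $wF$ and residue field $\overline{k}$.

Given a separating $x\in F$, we can shrink $C$ and $W$ so that $x$ is regular and $W$ is as in Lemma \ref{annulus}, while $W$ stays semialgebraic over $K$. Indeed, the other extensions of $w|_{\Omega(x)}$ differ from $w$ already on $F$, so $w$ can be isolated over $K$. We then discard the fibers with more than $d$ points, using Fact \ref{robinson}; this keeps $w$ by (\ref{count}). Note that $G_K$ preserves $W$, because $K$ is henselian.

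\textit{Case 1: $wF\neq\Gamma$.} The group $wF/\Gamma$ is torsion-free, as $\Gamma$ is divisible. It has an infinite cyclic subgroup of finite index, as $F$ is finite over $K(f)$ for any $f$ with $w(f)\notin\Gamma$. So it is infinite cyclic. Choose $x\in F$ whose value generates it. In characteristic $p$, this $x$ is not a $p$-th power, so $x$ is always separating. Lemma \ref{annulus}(a) gives $d\cdot w(y)=w(x)$ with $w(y)\in wF$, whence $d=1$. The annulus $A(0;\alpha,\beta)$ contains a point of $K$, since $\Gamma$ is divisible and non-trivial. Its unique preimage in $W(\Omega)$ is fixed by $G_K$, so it lies in $W(K)$.

\textit{Case 2: $wF=\Gamma$.} Take any separating $x\in F$ and apply Lemma \ref{annulus}(b). By Lemma \ref{basechange}, there is $a\in K$ with $w(x-a)\geq w(x-b)>\alpha$, and so $v(a-b)>\alpha$. Choose $\rho\notin\Gamma$ with $\alpha<\rho<\min(\beta,v(a-b))$. The valuation $u=v_{a,\rho}=v_{b,\rho}$ is $G_K$-invariant and lies in $A(b;\alpha,\beta)$. Any extension $w'$ of $u$ lying in $W$ has $w'(y)=\rho/d$, so its ramification index, and hence its local degree, is at least $d$. By (\ref{count}), there is exactly one such $w'$. It is therefore $G_K$-invariant. Its residue field is $\overline{k}$, and the residues of elements of $F$ are fixed by $G_K$, so they lie in $k$. Since $w'(x-a)\notin\Gamma$, Case 1 applies to $w'|_F$.
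\end{proof}

\section{Rational points over inert fields}
In this section, $K$ is a non-trivially valued inert field.

\subsection{Existential closedness}
\begin{Theo}\label{ec}
Let $L$ be a valued extension of $K$ with residue field $k$, and let $W\subseteq\A^N$ be semialgebraic over $K$. If $W(L)\neq\emptyset$, then $W(K)\neq\emptyset$.
\end{Theo}
\begin{proof}
We may assume that $L/K$ has a finite transcendence basis $t_1,\dots,t_r$ and, by Lemma \ref{hull}, that $L$ is inert. Let $K_i$ be the relative algebraic closure of $K(t_1,\dots,t_i)$ in $L$. By Lemma \ref{sub}, each $K_i$ is inert with residue field $k$. Moreover, $K_0=K$ and $K_r=L$. A point of $W(K_{i+1})$ is either $K_i$-rational or the generic point of a $K_i$-curve. In both cases $W(K_i)\neq\emptyset$, by Proposition \ref{curve}. We conclude by descending induction.
\end{proof}

\begin{cor}\label{residual}
Let $L$ be a valued extension of $K$ with residue field $l$. Suppose that each affine $k$-variety with an $l$-point has a $k$-point. Then each $K$-variety $X$ with an $L$-point has a $K$-point.
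\end{cor}
\begin{proof}
We may take $X$ affine. The hypothesis passes from $l$ to its perfect hull: apply it to Frobenius twists and use that $k$ is perfect. So we may enlarge $L$ to make $l$ perfect, and then, by Lemma \ref{hull}, to make $L$ inert. Let $T\subseteq\Oo_L$ lift a transcendence basis of $l/k$, and let $M$ be the relative algebraic closure of $K(T)$ in $L$. By Lemma \ref{sub} and Theorem \ref{ec}, we have $X(M)\neq\emptyset$.

Thus $X$ has a point in a finite extension $F\subseteq M$ of $K(T_0)$, for some finite $T_0\subseteq T$. The residue field $l_0\subseteq l$ of $F$ is finite over $k(\res T_0)$. It is therefore the function field of a smooth affine $k$-variety, which has a $k$-point by hypothesis. Regular parameters at that point define, by the lexicographic order, a valuation on $l_0$ which is trivial on $k$ and has residue field $k$. Composing with it gives a valuation on $F$ which extends $v$ and has residue field $k$. Now apply Theorem \ref{ec} again.
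\end{proof}

\subsection{Integral equations}
\begin{Theo}\label{criterion}
Let $X$ be a projective $K$-variety with $X(K)=\emptyset$. Then, in a suitable embedding $X\subseteq\PP^n_K$, the ideal of $X$ is generated by finitely many forms with coefficients in $\Oo_K$ whose reductions have no common zero in $\PP^n(k)$.
\end{Theo}
\begin{proof}
Fix an embedding $X\subseteq\PP^N_K$, with coordinates $T_0,\dots,T_N$. An \textit{obstruction} will mean a $K$-morphism $\varphi:X\to\PP^m_K$ together with a locally closed $Y\subseteq\PP^m_k$ such that $Y(k)=\emptyset$. It \textit{applies} to a point $P$ of $X$ in a valued extension $L/K$ if $\res\varphi(P)\in Y$. We claim that some obstruction applies to each $P$.

The ring $K\cdot\Oo_L$ is a valuation ring of $L$ containing $K$. Its residue field $L'$, valued by the image of $\Oo_L$, is a valued extension of $K$ in whose value group $\Gamma$ is cofinal. The point $P$ specializes to some $P'\in X(L')$, and $\res\varphi(P)=\res\varphi(P')$ for every $\varphi$. Replacing $P$ by $P'$, we may thus assume that $\Gamma$ is cofinal in the value group of $L$. We may also assume that $L=K(P)$.

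By Corollary \ref{residual}, there are a closed subvariety $Y\subseteq\A^r_k$ without $k$-points and $f_1,\dots,f_r\in\Oo_L$ with $(\res f_1,\dots,\res f_r)\in Y$. Write $f_i=(g_i/g_0)(P)$, where the $g_i$ are forms over $K$ of a common degree $\delta\geq1$. By cofinality, there is $\varepsilon\in K^\times$ such that every $(\varepsilon T_j^\delta/g_0)(P)$ has positive value. Then
$$\varphi=(g_0:\dots:g_r:\varepsilon T_0^\delta:\dots:\varepsilon T_N^\delta)$$
is a morphism on all of $X$, and $\res\varphi(P)\in\{1\}\times Y\times\{0\}$. This proves the claim.

That a given obstruction applies is a first-order condition on $P$, with parameters in $K$. By the compactness theorem, there are finitely many obstructions $(\varphi_i,Y_i)$ such that one of them applies to each $P$ in each $L$. Embed $X$ in $\PP^N\times\prod_i\PP^{m_i}$ using the inclusion and the $\varphi_i$, and let $\Xx$ be its closure in this product over $\Oo_K$. A point $s$ of the special fiber is a specialization of some $\xi\in X$. Choosing a valuation ring of $K(\xi)$ which dominates the local ring of $\overline{\{\xi\}}$ at $s$, we see that $s$ is the reduction of some $P\in X(L)$. So $s$ projects into some $Y_i$. Hence $\Xx(k)=\emptyset$.

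Finally, regard $\Xx$ inside $\PP^n_{\Oo_K}$ by the Segre embedding. Finitely many forms in its ideal suffice to generate the ideals of both the generic and the special fiber.
\end{proof}

\section{Transfer theorems}
\subsection{The general case}
\begin{fact}[Zhu \cite{Zhu}]\label{zhu}
Over any algebraically closed field, a general hypersurface in $\PP^n$ of degree $d\leq n$ is smooth and separably rationally connected.
\end{fact}

\begin{proof}[Proof of Theorem \ref{general}]
By Lemma \ref{hull}, the field $K$ is inert. We first show that $K$ is geometrically $C_1$ when $v$ is non-trivial.

Let $T\subseteq\Oo_K$ lift a transcendence basis of $k$ over its prime field. In mixed characteristic, put $D=\Q(T)$. In equal characteristic, put $D=\F(T)(t)$, where $\F$ is the prime field and $t\neq0$ has positive value. The valuation on $D$ is discrete: it is the Gauss extension of the $p$-adic valuation in the first case, and the $t$-adic valuation in the second. By Lemma \ref{sub}, the relative algebraic closure $K_0$ of $D$ in $K$ is inert with residue field $k$.

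Suppose that $X$ is a smooth projective separably rationally connected $K$-variety with $X(K)=\emptyset$. Take the forms given by Theorem \ref{criterion}, and let $c\in\Oo_K^N$ be their tuple of coefficients. For any tuple $c'$, let $X_{c'}\subseteq\PP^n$ be defined by the forms with coefficients $c'$. Let $S\subseteq\A^N$ be the $K_0$-variety with generic point $c$. Smoothness and separable rational connectedness are geometric properties which spread out from the generic fiber (IV, Theorem 3.11 \cite{Kol}). So $X_{c'}$ has both for all $c'$ in a dense open $S^\circ\subseteq S$.

Since $K_0$ has residue field $k$, the set
$$\{c'\in S^\circ: c'\mbox{ is integral and }\res c'=\res c\}$$
is semialgebraic over $K_0$. It contains $c$, so by Theorem \ref{ec} it contains a $K_0$-point $c'$. The coordinates of $c'$ generate a finite extension of $D$, whose valuation ring $R$ is a DVR. The closure of $X_{c'}$ in $\PP^n_R$ is flat and projective, with smooth separably rationally connected generic fiber. It has no $k$-point, because its special fiber satisfies the reduced equations, and these have not changed. This contradicts $(*)$.

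Now let $v$ be arbitrary. By Lemma \ref{hull}, the $t$-adically valued rational function field $K(t)$ has an inert algebraic extension $(K',v_t)$ with residue field $K$. The composite of $v_t$ and $v$ is non-trivial and has residue field $k$. It makes $K'$ inert, since a finite extension of $K'$ keeps its degree under each of the two reductions. By the first part, $K'$ is geometrically $C_1$. A $K'$-point of a projective $K$-variety specializes along $v_t$ to a $K$-point, so $K$ is geometrically $C_1$.

Lastly, let $f$ be a form over $K$ of degree $d\leq n$ in $n+1$ variables. The forms $f+tg$, where $g$ has coefficients in $K[t]$, are Zariski dense among all forms of degree $d$. By Fact \ref{zhu}, one of them defines a smooth separably rationally connected hypersurface. This has a $K'$-point, which specializes to a non-trivial zero of $f$ over $K$. So $K$ is $C_1$.
\end{proof}

Note which rings $R$ occur in this proof. If $k$ has characteristic $0$, then $R$ is the local ring of a smooth curve over $\Q(T)$ at a closed point. If $k$ is algebraic over a finite field, then $T=\emptyset$ and $R$ has finite residue field. It is enough to check $(*)$ for these rings.

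\subsection{Residue characteristic $0$}
\begin{fact}[Theorem 1.2 \cite{HX}]\label{hx}
Let $\Xx\to B$ be a dominant proper morphism of varieties over a field of characteristic $0$, where $B$ is a smooth curve and the generic fiber is rationally connected. Then the fiber over each closed point $s$ contains a geometrically irreducible, rationally connected subvariety defined over the residue field of $s$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{zero}]
Let $K$ be the valued field. It is algebraically maximal by Ostrowski's lemma. Suppose that $k$ is geometrically $C_1$. Let $R$ be the local ring of a smooth curve, and take an $R$-scheme as in $(*)$. After spreading it out over the curve, Fact \ref{hx} gives a rationally connected closed subvariety $Z$ of its special fiber. A projective resolution of $Z_k$ is smooth and rationally connected, hence separably so, and thus has a $k$-point. This verifies $(*)$, and Theorem \ref{general} shows that $K$ is geometrically $C_1$.

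Conversely, suppose that $K$ is geometrically $C_1$. By Hensel's lemma, the residue map has a section $k\to\Oo_K$. If $X$ is a smooth projective separably rationally connected $k$-variety, then $X_K$ has a $K$-point, and its reduction is a $k$-point of $X$.
\end{proof}

\subsection{Residue fields algebraic over a finite field}
\begin{fact}[Theorem 1.1 \cite{Esn}, Theorem 1.1 \cite{EX}]\label{ex}
Let $R$ be a complete DVR with finite residue field $\F_q$. Any flat projective $R$-scheme with smooth separably rationally connected generic fiber has an $\F_q$-point.
\end{fact}
The cited theorems assume only that the $\ell$-adic cohomology of the geometric generic fiber in positive degrees is supported in codimension at least $1$. This holds for rationally connected varieties (see \cite{Esn}).

\begin{proof}[Proof of Theorem \ref{finite}]
For a DVR $R$ with finite residue field, condition $(*)$ follows by applying Fact \ref{ex} over the completion of $R$. Now use Theorem \ref{general}.
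\end{proof}

\begin{cor}
The following fields are geometrically $C_1$ and $C_1$:
\begin{enumerate}[label=(\roman*)]
\item the maximal totally ramified extensions of a non-archimedean local field;
\item the Hahn fields $\F_q(\!(t^\Gamma)\!)$ with $\Gamma$ divisible.
\end{enumerate}
\end{cor}
\begin{proof}
The fields in (i) are inert by Lemma \ref{hull}, and those in (ii) are maximal (\S 4 \cite{vdD}). Theorem \ref{finite} applies to both.
\end{proof}

\begin{thebibliography}{DHLY24}

\bibitem[DHLY24]{DHLY}
A. Ducros, E. Hrushovski, F. Loeser and J. Ye, \emph{Tropical functions on a skeleton}, J. \'Ec. polytech. Math. 11 (2024); arXiv:2210.04003.

\bibitem[DL26]{DL}
A. Ducros and F. Loeser, \emph{Nash structure of curves over a valued field and tame henselian rationality}, arXiv:2608.00659 (2026).

\bibitem[EP05]{EP}
A. J. Engler and A. Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem[Esn07]{Esn}
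H. Esnault, \emph{Coniveau over $p$-adic fields and points over finite fields}, C. R. Math. Acad. Sci. Paris 345 (2007), 73--76.

\bibitem[EX09]{EX}
H. Esnault and C. Xu, \emph{Congruence for rational points over finite fields and coniveau over local fields}, Trans. Amer. Math. Soc. 361 (2009), 2679--2688.

\bibitem[GK26]{GK}
F. Gambardella and K. Kartas, \emph{Transfer principles and the Kato-Kuzumaki conjecture}, arXiv:2603.01815 (2026).

\bibitem[GMP89]{GMP}
B. Green, M. Matignon and F. Pop, \emph{On valued function fields I}, Manuscripta Math. 65 (1989), 357--376.

\bibitem[HHM06]{HHM}
D. Haskell, E. Hrushovski and D. Macpherson, \emph{Definable sets in algebraically closed valued fields: elimination of imaginaries}, J. Reine Angew. Math. 597 (2006), 175--236.

\bibitem[HX09]{HX}
A. Hogadi and C. Xu, \emph{Degenerations of rationally connected varieties}, Trans. Amer. Math. Soc. 361 (2009), 3931--3949.

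\bibitem[Kar24]{Kar}
K. Kartas, \emph{On geometrically $C_1$ fields}, arXiv:2407.19986 (2024).

\bibitem[Kar25]{Kar25}
K. Kartas, \emph{Perfectoid $C_i$ transfer}, arXiv:2504.14719 (2025).

\bibitem[Kol96]{Kol}
J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KPR86]{KPR}
F.-V. Kuhlmann, M. Pank and P. Roquette, \emph{Immediate and purely wild extensions of valued fields}, Manuscripta Math. 55 (1986), 39--67.

\bibitem[Kuh10]{Kuh10}
F.-V. Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. 362 (2010), 5697--5727.

\bibitem[Kuh16]{Kuh16}
F.-V. Kuhlmann, \emph{The algebra and model theory of tame valued fields}, J. Reine Angew. Math. 719 (2016), 1--43.

\bibitem[Kuh19]{Kuh19}
F.-V. Kuhlmann, \emph{Elimination of ramification II: henselian rationality}, Israel J. Math. 234 (2019), 927--958.

\bibitem[Ser97]{Ser}
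J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[vdD14]{vdD}
L. van den Dries, \emph{Lectures on the model theory of valued fields}, in Model theory in algebra, analysis and arithmetic, Lecture Notes in Math. 2111, Springer, 2014, 55--157.

\bibitem[Zhu24]{Zhu}
Y. Zhu, \emph{Fano hypersurfaces in positive characteristic}, C. R. Math. Acad. Sci. Paris 362 (2024), 107--115.

\end{thebibliography}
\end{document}
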